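\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fDG}{f_{\mathcal{DG}}}
\newcommand{\fUDG}{f_{\mathcal{UDG}}}
\newcommand{\fSEG}{f_{\mathcal{SEG}}}

\title{A short proof of the grid bounds for disk and segment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McDiarmid and M\"uller proved that the smallest integer grid on which all
$n$-vertex disk graphs can be realized has side $2^{2^{\Theta(n)}}$, and that
the same holds for unit disk graphs and for segment graphs. We give a short
proof of all three results. The lower bounds come from one explicit list of
strict inequalities. Disks of arbitrary radii, previously the hardest case, are
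handled by linear algebra and one auxiliary disk. The upper bounds are derived
from the pigeonhole principle. Beyond elementary linear algebra and convexity,
the only result we quote is a standard form of the non-planarity of $K_5$.
\end{abstract}

\section{Introduction and statement of results}

An intersection graph of disks or segments can be specified by listing integer
coordinates for the objects, and it is natural to ask how large these integers
must be. For segments, Kratochv\'{\i}l and Matou\v{s}ek~\cite{KM} found graphs
on $n$ vertices that need coordinates of size $2^{2^{\Omega(\sqrt n)}}$. For
disks and unit disks, Spinrad~\cite{Spinrad} and Van Leeuwen and Van
Leeuwen~\cite{LL} asked whether polynomially many bits always suffice.
McDiarmid and M\"uller~\cite{MM} showed that they do not, and obtained matching
upper and lower bounds for all three classes.

Among related work, Kang and M\"uller~\cite{Kang} treat unit balls in higher
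dimensions, Matou\v{s}ek~\cite{Mat} gives a streamlined account of the weaker
bound for segments by way of Mn\"ev's universality theorem, and
Miltzow~\cite{Mil} explains the passage from line arrangements to unit disk
graphs. We know of no proof of the three sharp bounds other than that
in~\cite{MM}. The purpose of this paper is to give a simpler one.

\subsection{Statement of results}

A family of sets indexed by the vertices of a graph $G$ is a \emph{realization}
of $G$ if two vertices are adjacent exactly when their sets meet. The
\emph{disk graphs}, \emph{unit disk graphs} and \emph{segment graphs} are the
graphs realized in the plane by open disks, by open disks of a common radius,
and by closed segments, respectively. In an \emph{integer} realization all
centers or endpoints lie in $\Z^2$ and all radii are integers. Let $\fDG(n)$ be
the least integer $m$ such that each disk graph on $n$ vertices has an integer
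realization by disks contained in $[-m,m]^2$. Define $\fUDG(n)$ and $\fSEG(n)$
in the same way, using disks of a common radius and segments.

\begin{theorem}[\cite{MM}]\label{thm:DG}
$\fDG(n)=2^{2^{\Theta(n)}}$.
\end{theorem}

\begin{theorem}[\cite{MM}]\label{thm:UDG}
$\fUDG(n)=2^{2^{\Theta(n)}}$.
\end{theorem}

\begin{theorem}[\cite{MM}]\label{thm:SEG}
$\fSEG(n)=2^{2^{\Theta(n)}}$.
\end{theorem}

\subsection{Overview of the paper and the main ideas}

Sections~\ref{sec:points} and~\ref{sec:cuts} supply the common core of the
lower bounds. Like Goodman, Pollack and Sturmfels~\cite{GPS}, we square a cross
ratio repeatedly, and like~\cite{MM} we impose only linearly many local
constraints. In~\cite{MM} the squaring is exact, and an inductively built line
arrangement is needed to trap each point of an exact configuration in a small
cell. We use a one-sided form of von Staudt's multiplication, which gives
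$0<x_i<x_{i-1}^2$. Such chains of strict inequalities are a familiar device
(see~\cite{Mat}); here they make the trapping unnecessary.

Section~\ref{sec:UDG}, on unit disks, uses the bisector argument of~\cite{MM}
without essential change. The main simplification is in
Section~\ref{sec:DG}. To cope with unequal radii, \cite{MM} replaces each point
by a large graph, whose analysis involves packing estimates and several planar
embeddings. We use one disk per point, regard it as a vector
$(x,y,r)\in\R^3$, and add one disk that serves as the origin of $\R^3$. We have
not seen this argument elsewhere.

For segments, \cite{MM} quotes the order forcing lemma of~\cite{KM}; related
lemmas appear in~\cite{CFMTV,HMWW}. We need to order only three crossings at a
time, and in Section~\ref{sec:SEG} we do so directly with a drawing of $K_5$.
The use of non-planar graphs to constrain intersecting curves goes back to
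Sinden~\cite{Sinden}.

The upper bounds are deduced in~\cite{MM} from theorems of Grigor'ev and
Vorobjov~\cite{GV} and of~\cite{GPS}. In Section~\ref{sec:ub} we deduce all
three from one lemma, which we prove from scratch.

\section{Point configurations}\label{sec:points}

Write $[p,q,r]$ for the determinant of $p,q,r\in\R^3$. A \emph{configuration}
is a finite set $P\subseteq\R^3$ in which any three vectors are linearly
independent. We identify the point $(x,y)$ of the plane with the vector
$(x,y,1)$, so that the affine functions on the plane are the restrictions of
the linear functions on $\R^3$. A configuration is \emph{planar} if it consists
of such vectors.

A map $p\mapsto\tilde p$ from $P$ to $\R^3$ is \emph{faithful} on
$Q\subseteq P$ if the quotients $[\tilde p,\tilde q,\tilde r]/[p,q,r]$, for
distinct $p,q,r\in Q$, are all positive or all negative. This property is
unaffected if we apply an invertible linear map to all the $p$ or to all the
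$\tilde p$, or multiply individual vectors by positive scalars.

\begin{lemma}\label{lem:square}
For every $k\ge1$ there is a planar configuration $P=Q_0\cup\dots\cup Q_k$,
with $|P|=3k+7$ and $7\le|Q_i|\le8$, that has the following property. If a map
$P\to\{-M,\dots,M\}^3$ is faithful on each $Q_i$, then $36M^6>2^{2^k}$.
\end{lemma}

\begin{proof}
Start with the standard basis $e_1,e_2,e_3$ and $e_4=(1,1,1)$. Thus $e_3$ and
$e_4$ are the points $(0,0)$ and $(1,1)$ of the plane. Add points $u,v,c_0$ of
the plane whose coordinates satisfy
\begin{equation}\label{eq:seed}
\begin{gathered}
x(u)<1,\quad y(u)<0,\qquad x(v)<0,\quad y(v)<1,\\
0<x(c_0)<y(c_0),\qquad c_0\text{ is interior to the triangle }e_3uv,
\end{gathered}
\end{equation}
and, for $i=1,\dots,k$, points $a_i,b_i,c_i$ that satisfy
\begin{equation}\label{eq:step}
\begin{gathered}
0<y(c_i)<y(b_i)<x(b_i)<x(c_{i-1}),\\
x(a_i)<x(c_{i-1}),\qquad y(a_i)>1,\qquad
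0<\frac{x(c_i)}{y(c_i)}<\frac{x(a_i)}{y(a_i)}.
\end{gathered}
\end{equation}
For instance, take $u=(\frac34,-\frac14)$, $v=(-\frac14,\frac34)$,
$c_0=(\frac18,\frac14)$ and, with $t=x(c_{i-1})$,
\[
a_i=(t/2,\,2),\qquad b_i=(t/2,\,t/4),\qquad c_i=(t^2/64,\,t/8).
\]
The conditions are open, so a small perturbation of the added points gives a
configuration $P$ satisfying them. Put
\[
Q_0=\{e_1,e_2,e_3,e_4,u,v,c_0\},\qquad
Q_i=\{e_1,e_2,e_3,e_4,c_{i-1},a_i,b_i,c_i\}.
\]

In any solution of~\eqref{eq:seed} we have $x+y<1$ at $e_3,u,v$, hence at
$c_0$, and so $x(c_0)<\frac12$. In any solution of~\eqref{eq:step} both
$y(c_i)$ and $x(c_i)/y(c_i)$ lie strictly between $0$ and $x(c_{i-1})$, so
$0<x(c_i)<x(c_{i-1})^2$. Thus the conditions imply
\begin{equation}\label{eq:small}
0<x(c_k)<2^{-2^k}.
\end{equation}
Moreover, they only prescribe signs of determinants within the sets $Q_i$.
Indeed, lying inside a triangle is a condition on three orientations, and for
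points $p,q$ of the plane, including $e_3$ and $e_4$, we have
\begin{gather*}
[e_1,p,q]=y(p)-y(q),\qquad [e_2,p,q]=x(q)-x(p),\\
[e_3,p,q]=x(p)y(q)-y(p)x(q).
\end{gather*}

Now let $p\mapsto\tilde p$ be a map as in the statement, and set
\[
\rho=\frac{[\tilde c_k,\tilde e_2,\tilde e_3]\,[\tilde e_1,\tilde e_2,\tilde e_4]}
{[\tilde e_4,\tilde e_2,\tilde e_3]\,[\tilde e_1,\tilde e_2,\tilde c_k]}.
\]
Each determinant is a nonzero integer of absolute value at most $6M^3$, so
$|\rho|\ge1/(36M^6)$. To bound $\rho$ from above, note that it is invariant
under invertible linear maps and rescalings of individual vectors. We may
therefore assume that $\tilde e_j=e_j$ for $j=1,2,3$. Then all determinants
within each $Q_i$ have their original signs. In particular $\tilde e_4$ has
positive coordinates, and the image of each added point has positive third
coordinate. By a positive diagonal map and positive rescalings we can also
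arrange that $\tilde e_4=e_4$ and that these third coordinates equal~$1$. The
images now satisfy~\eqref{eq:seed} and~\eqref{eq:step}, and
$\rho=x(\tilde c_k)$. Hence~\eqref{eq:small} gives $36M^6>2^{2^k}$.

Finally, every vector of $P$ has positive coordinate sum. So the map
$(x,y,z)\mapsto(x,y,x+y+z)$, followed by positive rescalings, makes $P$ planar.
\end{proof}

\section{Separating lines}\label{sec:cuts}

A \emph{cut} of a planar configuration $Q$ is a partition $C=(C^+,C^-)$ of some
four of its points such that a line has $C^+$ strictly on one side and $C^-$
strictly on the other. One part may be empty. A map $p\mapsto\tilde p\in\R^3$
\emph{respects} $C$ if some linear function on $\R^3$ is positive at $\tilde p$
for all $p\in C^+$ and negative at $\tilde p$ for all $p\in C^-$. The next
lemma is an instance of the standard fact that an oriented matroid is
determined by its topes~\cite{OM}.

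\begin{lemma}\label{lem:faithful}
Let $Q$ be a planar configuration with $|Q|\ge4$. A map that respects every cut
of $Q$ is faithful on $Q$.
\end{lemma}

\begin{proof}
One can pass between any two triples by exchanging one point at a time, so we
may assume that $Q=\{q_1,\dots,q_4\}$. Up to scaling there is a unique
nontrivial relation $\sum\lambda_iq_i=0$, and no $\lambda_i$ is zero. Let
$\sum\mu_i\tilde q_i=0$ be any nontrivial relation among the images. We claim
that the $\mu_i/\lambda_i$ are all positive or all negative.

If not, we can choose nonzero $t_i$ with $\mu_it_i\ge0$ such that the numbers
$\lambda_it_i$ take both signs. Adjusting the sizes of the $t_i$, we get
$\sum\lambda_it_i=0$. Then $q_i\mapsto t_i$ extends to a linear function, so
the signs of the $t_i$ define a cut. Hence there is a linear function $f$ such
that each $f(\tilde q_i)$ has the sign of $t_i$. This gives
$0=\sum\mu_if(\tilde q_i)>0$, a contradiction.

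By the claim no $\mu_i$ can vanish, so any three images are independent. By
Cramer's rule we may take $\lambda_i$ to be $(-1)^i$ times the determinant of
the $q_j$ with $j\ne i$, and likewise for $\mu_i$. The claim now says that the
map is faithful.
\end{proof}

Let $\Ccal$ consist of all cuts of the sets $Q_0,\dots,Q_k$ in
Lemma~\ref{lem:square}. There are at most $16\binom84(k+1)$ of them, and the
two lemmas give the following.

\begin{theorem}\label{thm:cuts}
For every $k\ge1$ there are a planar configuration $P$ of $3k+7$ points and a
set $\Ccal$ of $O(k)$ cuts, together covering $P$, such that if a map
$P\to\{-M,\dots,M\}^3$ respects every cut in $\Ccal$, then $36M^6>2^{2^k}$.
\qed
\end{theorem}

In the next three sections $P$ and $\Ccal$ are as in this theorem. For each
$C\in\Ccal$ fix a line $\ell_C$ whose open sides satisfy
$\ell_C^+\supseteq C^+$ and $\ell_C^-\supseteq C^-$. In each of the three
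classes we shall construct a graph $G$ with the following property.
\begin{itemize}
\item[$(*)$] $G$ has $O(k)$ vertices, and each integer realization of $G$ in
$[-m,m]^2$ yields a map $P\to\{-8m^3,\dots,8m^3\}^3$ that respects every cut
in~$\Ccal$.
\end{itemize}
By Theorem~\ref{thm:cuts} this forces $\log_2m\ge2^k/18-O(1)$. Given a large
$n$, we take $k=\Theta(n)$ such that $G$ has at most $n$ vertices, and pad $G$
with isolated vertices. Thus $(*)$ implies the lower bound $2^{2^{\Omega(n)}}$.

We define each $G$ by exhibiting one realization. If $X$ is an object of that
realization, $\tilde X$ denotes its counterpart in another.

\section{The lower bound for unit disk graphs}\label{sec:UDG}

\begin{lemma}\label{lem:half}
Let $S$ be a finite subset of an open half-plane. For all large $R$, some open
disk of radius $R$ contains $S$ and lies in the half-plane.
\end{lemma}

\begin{proof}
If the half-plane is $y>0$, take the disk $x^2+y^2<2Ry$.
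\end{proof}

\begin{lemma}
$\fUDG(n)=2^{2^{\Omega(n)}}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:half} there are a radius $R$ and points $q_C^\pm$, for
$C\in\Ccal$, such that the disk of radius $R$ about $q_C^\pm$ contains $C^\pm$
and lies in $\ell_C^\pm$. Let $G$ be the intersection graph of the disks of
radius $R/2$ about the points of $P$ and the points $q_C^\pm$. A point of $C^+$
is adjacent to $q_C^+$ and not to $q_C^-$, and the reverse holds for a point
of $C^-$.

Let $\tilde p$ and $\tilde q_C^\pm$ be the centers in an integer realization by
equal disks in $[-m,m]^2$. The function
$z\mapsto\|z-\tilde q_C^-\|^2-\|z-\tilde q_C^+\|^2$ on the plane is affine. It
is positive at $\tilde p$ for $p\in C^+$ and negative for $p\in C^-$. So
$p\mapsto\tilde p$ respects each $C$, and $(*)$ holds.
\end{proof}

\section{The lower bound for disk graphs}\label{sec:DG}

Identify the disk of center $(x,y)$ and radius $r$ with $(x,y,r)\in\R^3$. Disks
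$D=(x,y,r)$ and $E=(x',y',r')$ meet if and only if
\[
\Phi(D,E):=(r+r')^2-(x-x')^2-(y-y')^2>0.
\]
For fixed disks $E$ and $F$, the function $D\mapsto\Phi(D,E)-\Phi(D,F)$ is
affine on $\R^3$, because the quadratic terms cancel. It is positive if $D$
meets $E$ but not $F$, and negative if $D$ meets $F$ but not $E$. To
establish $(*)$ we need functions that are linear with respect to a common
origin. An extra disk $W$ will be that origin.

\begin{lemma}
$\fDG(n)=2^{2^{\Omega(n)}}$.
\end{lemma}

\begin{proof}
Choose disks in the following order, using Lemma~\ref{lem:half} in the first
three steps.
\begin{enumerate}
\item For each $C\in\Ccal$, disks $E_C^+,E_C^-$ with
$C^\pm\subseteq E_C^\pm\subseteq\ell_C^\pm$.
\item One disk $W$ that meets every line $\ell_C$ and misses every $E_C^\pm$.
To find it, take an open half-plane that misses all the $E_C^\pm$ and whose
boundary is parallel to no $\ell_C$. Pick a point of each $\ell_C$ in this
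half-plane, and enclose these points in a disk lying in the half-plane.
\item For each $C\in\Ccal$, disks $F_C^+,F_C^-$ that both meet $W$, with
$C^\pm\subseteq F_C^\pm\subseteq\ell_C^\pm$. These exist because the open disk
$W$ has points on both sides of $\ell_C$.
\item For each $p\in P$, a disk $D_p$ about $p$, so small that
$D_p\subseteq\ell_C^\pm$ whenever $p\in C^\pm$.
\end{enumerate}
Let $G$ be the intersection graph of these $|P|+4|\Ccal|+1$ disks. If
$p\in C^+$, then $D_p$ meets $E_C^+$ and $F_C^+$ and misses $E_C^-$ and
$F_C^-$. If $p\in C^-$, the reverse holds.

Take an integer realization of $G$ in $[-m,m]^2$. Fix $C\in\Ccal$ and consider
the affine functions
\[
g=\Phi(\,\cdot\,,\tilde F_C^+)-\Phi(\,\cdot\,,\tilde E_C^-),\qquad
h=\Phi(\,\cdot\,,\tilde E_C^+)-\Phi(\,\cdot\,,\tilde F_C^-).
\]
Both are positive at $\tilde D_p$ for $p\in C^+$ and negative for $p\in C^-$,
while $g(\tilde W)>0>h(\tilde W)$. Some positive combination of $g$ and $h$
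therefore vanishes at $\tilde W$. This combination is a linear function of
$D-\tilde W$, and has the same signs as $g$ and $h$ at these four
$\tilde D_p$. Hence the map
\[
p\mapsto\tilde D_p-\tilde W\in\{-2m,\dots,2m\}^3
\]
respects each $C$, and $(*)$ holds.
\end{proof}

\section{The lower bound for segment graphs}\label{sec:SEG}

In this section a single point counts as a segment. This gives no new graphs,
since slightly lengthening all segments does not change which pairs meet. Two
segments are \emph{transversal} if they meet and span two different lines. They
\emph{cross} if, in addition, their common point is interior to both.

We use the non-planarity of $K_5$ in the following form, which is the planar
case of the van Kampen--Flores theorem (see~\cite[Section~5.1]{BU}).

\begin{theorem}\label{thm:K5}
Under any continuous map of the graph $K_5$ into the plane, some two edges with
no common endpoint have intersecting images.
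\end{theorem}

\begin{lemma}\label{lem:between}
Let the segments $s$ and $b$ cross at $o$, and let $w_1,w_3\in s$ be points on
opposite sides of $o$. One can add $13$ segments to $s,b,w_1,w_3$ so that the
following holds in every realization of the resulting intersection graph by
segments. The segments $\tilde s$ and $\tilde b$ are transversal, and their
common point lies strictly between any $\alpha\in\tilde w_1\cap\tilde s$ and
any $\gamma\in\tilde w_3\cap\tilde s$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw (-5,-2)--(5,-2)--(0,3)--cycle;
\draw (-1,0)--(0,1)--(1,0)--(0,-1)--cycle;
\draw[dashed] (-1,0)--(-3,0) (1,0)--(3,0) (0,1)--(0,3) (0,-1)--(0,-2);
\draw[very thick] (-2,0)--(2,0) (0,-1)--(0,1);
\fill (-1,0) circle (3pt) (1,0) circle (3pt)
      (0,1) circle (3pt) (0,-1) circle (3pt);
\node at (-1.3,-0.4) {$w_1$}; \node at (0.5,1.2) {$w_2$};
\node at (1.3,-0.4) {$w_3$};  \node at (0.5,-1.25) {$w_4$};
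\node at (1.7,0.3) {$s$};     \node at (0.22,0.35) {$b$};
\end{tikzpicture}
\caption{A drawing of $K_5$ in which the outer triangle is the fifth vertex.
The segments $r_i$ are dashed.}\label{fig:K5}
\end{figure}

\begin{proof}
Add the endpoints $w_2,w_4$ of $b$, the four sides of the convex quadrilateral
$w_1w_2w_3w_4$, and the three sides of a triangle with $s\cup b$ in its
interior. For $i=1,\dots,4$ add the segment $r_i$ that runs from $w_i$ directly
away from $o$ to the boundary of the triangle (Figure~\ref{fig:K5}).

To each edge $ij$ of $K_5$ assign a family $\Ecal_{ij}$ of segments with
connected union, as follows. For $i,j\le4$ it consists of $w_i$, $w_j$ and the
segment joining them, which is $s$, $b$ or a side of the quadrilateral. The
family $\Ecal_{i5}$ consists of $w_i$, $r_i$ and the sides of the triangle. If
two edges have no common endpoint, then no segment of one family meets a
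segment of the other, with the single exception of $s\in\Ecal_{13}$ and
$b\in\Ecal_{24}$.

These properties depend only on the graph, so they hold in any realization.
They still hold after $\tilde s$ is shortened to $[\alpha,\gamma]$. Map vertex
$i\le4$ of $K_5$ to a point of $\tilde w_i$, map vertex $5$ to a point on the
counterpart of a side of the triangle, and route each edge within the union of
its family. By Theorem~\ref{thm:K5}, $[\alpha,\gamma]$ meets $\tilde b$.

Since $b$ misses $w_1$ and $w_3$, the segment $\tilde b$ contains neither
$\alpha$ nor $\gamma$. If $\tilde b$ lay on the line through these points, it
would therefore be contained in $[\alpha,\gamma]\subseteq\tilde s$. This is
impossible, because $w_2$ meets $b$ but not $s$.
\end{proof}

The conclusion of Lemma~\ref{lem:between} concerns only an induced subgraph. We
can therefore apply the lemma many times in one drawing, regardless of how the
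segments added in different applications meet.

\begin{lemma}\label{lem:order}
Let $b_1,b_2,b_3$ cross $s$ at three distinct points, in this order. One can
add $134$ segments so that, in every realization of the resulting graph,
$\tilde b_1,\tilde b_2,\tilde b_3$ are transversal to $\tilde s$ and meet it at
three distinct points, with the second between the other two.
\end{lemma}

\begin{proof}
Add points $t_0,\dots,t_3$ of $s$ such that the order along $s$ is
$t_0,b_1,t_1,b_2,t_2,b_3,t_3$. Apply Lemma~\ref{lem:between} to
$s,b_j,t_i,t_l$ for each of the ten triples with $i<j\le l$. In a realization,
let $\beta_j$ be the common point of $\tilde b_j$ and $\tilde s$, pick
$\tau_i\in\tilde t_i\cap\tilde s$, and direct $\tilde s$ so that
$\tau_0<\tau_3$. Each $\beta_j$ strictly separates $\tau_0,\dots,\tau_{j-1}$
from $\tau_j,\dots,\tau_3$. Hence $\beta_1<\tau_1<\beta_2<\tau_2<\beta_3$.
\end{proof}

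\begin{lemma}
$\fSEG(n)=2^{2^{\Omega(n)}}$.
\end{lemma}

\begin{proof}
Rotate the plane so that no two points of $P$ share an $x$-coordinate or a
$y$-coordinate. Draw the horizontal and the vertical line through each point of
$P$. Perturb the lines $\ell_C$ so that they are neither horizontal nor
vertical and avoid the vertices of this grid. Let $h_p$, $v_p$ and $s_C$ be
segments of the horizontal line through $p$, the vertical line through $p$, and
$\ell_C$, so long that any two non-parallel ones cross. For each $C\in\Ccal$
and each ordered pair of distinct points $p,q\in C^+\cup C^-$, apply
Lemma~\ref{lem:order} to fix the order of
\[
v_p,\ v_q,\ s_C\ \text{ along }h_p,\qquad\text{and of}\qquad
h_p,\ h_q,\ s_C\ \text{ along }v_q.
\]
The resulting intersection graph $G$ has $O(k)$ vertices.

Take an integer realization of $G$ in $[-m,m]^2$, and let $p'$ be the common
point of the transversal segments $\tilde h_p$ and $\tilde v_p$. Given $C,p,q$
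as above, walk from $p'$ along $\tilde h_p$ to $\tilde h_p\cap\tilde v_q$, and
then along $\tilde v_q$ to $q'$. By Lemma~\ref{lem:order}, the line spanned by
$\tilde s_C$ avoids these three points, and it meets a leg of the walk exactly
when $\ell_C$ meets the corresponding leg in the original drawing. So it
separates $p'$ from $q'$ exactly when $\ell_C$ separates $p$ from $q$. Thus
$p\mapsto p'$ respects each $C$.

This remains true if each $p'$, viewed in $\R^3$, is replaced by a positive
multiple. If $\tilde h_p=[a,b]$ and $\tilde v_p=[c,d]$, then one of the vectors
$\pm(a\times b)\times(c\times d)$ is such a multiple. Its entries are integers
of absolute value at most $8m^3$, so $(*)$ holds.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:ub}

The upper bounds rest on Lemma~\ref{lem:integer} below. That lemma also follows
from general results of real algebraic geometry~\cite{GV,BPR}, but the case we
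need has a short direct proof. The proof combines two known devices: finding an
algebraic dependence by Siegel's pigeonhole argument (compare~\cite{KSW}), and
extracting the lowest order term of a perturbed equation
(compare~\cite{Canny,JPT}).

The \emph{norm} of a polynomial is the sum of the absolute values of its
coefficients. It is submultiplicative.

\begin{lemma}\label{lem:siegel}
Let $F_0,\dots,F_d$ be integer polynomials in $d\ge1$ variables, of degree at
most $5$ and norm at most $K$, where $K\ge2$. Then $R(F_0,\dots,F_d)=0$ for
some nonzero integer polynomial $R$ whose coefficients have absolute value at
most $K^{2^{O(d)}}$.
\end{lemma}

\begin{proof}
Let $L=2\cdot30^d$ and $U=L^{d+1}$. Each of the $U$ products
$F_0^{j_0}\cdots F_d^{j_d}$ with $0\le j_i<L$ has norm at most $K^{2dL}$ and
degree at most $10dL$. The number of monomials of degree at most $10dL$ is
\[
\binom{10dL+d}{d}\le(11eL)^d\le(30L)^d=U/2.
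\]
Let $H=4UK^{2dL}=K^{2^{O(d)}}$, and form all $H^U$ linear combinations of the
products with weights in $\{1,\dots,H\}$. Each has norm at most $H^2/4$, so at
most $(H^2/2+1)^{U/2}<H^U$ different polynomials arise. Two combinations thus
coincide, and the differences of their weights are the coefficients of $R$.
\end{proof}

\begin{lemma}\label{lem:integer}
Let $h_1,\dots,h_s$ be integer polynomials in $N$ variables, each homogeneous
of degree $1$ or $2$ and of norm at most $12$. If the system
$h_1>0,\dots,h_s>0$ has a real solution, then it has an integer solution with
entries of absolute value at most $2^{2^{O(N)}}$.
\end{lemma}

\begin{proof}
Put $g_i(z)=h_i(z)-\sum_jz_j^4$. For $y\in\R^N$ and $w\in\R^s$ let
\[
\delta(y,w)=\max_{z\in\R^N}\ \min_i\ \bigl(g_i(z)+y\cdot z+w_i\bigr).
\]
When $(y,w)$ ranges over a bounded set, the quartic term confines the
maximization to a fixed compact set. So the maximum exists and $\delta$ is
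continuous. A small positive multiple of a solution shows that
$\delta_0:=\delta(0,0)$ is positive. We first bound $\delta_0$ from below.

Fix $(y,w)$, put $t=\delta(y,w)$, and let $z$ be a maximizer. Call $i$
\emph{active} if it attains the minimum at $z$. The origin lies in the convex
hull of the gradients $\nabla g_i(z)+y$ with $i$ active, since otherwise a
small step in a separating direction would increase the minimum. By
Carath\'eodory's theorem there are a set $I$ of at most $N+1$ active indices
and weights $\lambda_i$ with sum $1$ such that
\[
y=-\sum_{i\in I}\lambda_i\nabla g_i(z),\qquad
w_i=t-g_i(z)-y\cdot z\quad(i\in I).
\]
Let $d=N+|I|\le2N+1$. These equations express the $d+1$ numbers
$t,y_1,\dots,y_N,(w_i)_{i\in I}$ as integer polynomials in $d$ variables,
namely $t,z_1,\dots,z_N$ and all but one of the $\lambda_i$. The polynomials
depend only on $I$, and have degree at most $5$ and norm $O(N^2)$.
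Lemma~\ref{lem:siegel} therefore gives finitely many nonzero integer
polynomials $R_I(t,y,w)$, with coefficients bounded in absolute value by an
integer $H=2^{2^{O(N)}}$, such that
\begin{equation}\label{eq:RI}
\text{for every $(y,w)$ there is an $I$ with }R_I(\delta(y,w),y,w)=0.
\end{equation}

Let the integer $J$ exceed the degrees of all the $R_I$, and substitute
$\eps,\eps^J,\eps^{J^2},\dots$ for the coordinates of $(y,w)$. Distinct
monomials remain distinct. So $R_I$ becomes a power of $\eps$ times a
polynomial $S_I(t,\eps)$ for which $S_I(t,0)$ is nonzero and has integer
coefficients bounded by $H$. A single $I$ satisfies~\eqref{eq:RI} along some
sequence of positive $\eps$ tending to $0$, and continuity gives
$S_I(\delta_0,0)=0$. If $\delta_0<1$, comparing the lowest term of this
equation with the others yields $1\le H(\delta_0+\delta_0^2+\cdots)$. In any
case, therefore, $\delta_0\ge1/(H+1)$.

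Now let $z$ be a maximizer for $(y,w)=(0,0)$, so that
$h_i(z)\ge\delta_0+\sum_jz_j^4$ for all $i$. As $h_i$ has norm at most $12$ and
degree at most $2$, all $|z_j|$ are less than $4$. Let $T=100(H+1)$, and round
each $z_j$ towards zero to a multiple of $1/T$, obtaining $z'$. Each monomial
of $h_i$ changes by at most $8/T$, so $h_i(z')\ge\delta_0-96/T>0$. By
homogeneity $Tz'$ is an integer solution, and its entries have absolute value
at most $4T$.
\end{proof}

\begin{lemma}
$\fDG(n)=2^{2^{O(n)}}$ and $\fUDG(n)=2^{2^{O(n)}}$.
\end{lemma}

\begin{proof}
Take a realization by disks $D_v=(x_v,y_v,r_v)$, and multiply all radii by a
common factor slightly less than $1$. Then $r_v>0$ for every vertex,
$\Phi(D_u,D_v)>0$ for every edge, and $-\Phi(D_u,D_v)>0$ for every non-edge.
Conversely, any solution of this system realizes the graph. The form $\Phi$ has
norm $12$, so Lemma~\ref{lem:integer} applies with $N=3n$. For unit disks, use
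one variable for all the radii.
\end{proof}

\begin{lemma}
$\fSEG(n)=2^{2^{O(n)}}$.
\end{lemma}

\begin{proof}
We first move a given realization into general position. Lengthen all segments
slightly at both ends, so that any two that meet share a point interior to
both. Suppose some line carries several segments. Direct the line, and among
these segments choose one, $s$, whose initial endpoint comes last. A point of
$s$ just after that endpoint is interior to every segment on the line that
meets $s$. Rotate $s$ about this point through a small generic angle. The
overlaps with $s$ become crossings, all other crossing or disjoint pairs stay
so, and $s$ is now collinear with no other segment. Repeating this step, we
reach a realization in which all intersecting pairs cross. After a small
perturbation, no three of the $2n$ endpoints are collinear.

The signs of the determinants $[p,q,r]$ of triples of endpoints now determine
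the graph: two segments meet exactly when the line of each separates the
endpoints of the other. Each determinant is a quadratic form of norm $6$ in the
$4n$ coordinates. Apply Lemma~\ref{lem:integer} to the system prescribing these
signs.
\end{proof}

This completes the proofs of Theorems~\ref{thm:DG}, \ref{thm:UDG}
and~\ref{thm:SEG}.

\end{document}
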